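# An elementary proof of the collision probabilities for second-class particles in ASEP

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ferrari, Gonçalves and Martin proved that two adjacent second-class particles at the step of an asymmetric simple exclusion process collide with probability $(1+p)/(3p)$. Their proof, and the later one of Amir, Angel and Valkó, rest on the hydrodynamic limit. We give a short, self-contained proof that does not use it. The key observation is that sorting two sequences by the same moves preserves inclusion of their inversion sets. The proof also gives a polynomial bound on the probability of a late collision.

## 1. Introduction

Fix $p\in(\frac12,1]$, and put $q=1-p$ and $\gamma=p-q$. Each site of $\mathbb Z$ carries a real label, and each bond $(x,x+1)$ carries two Poisson clocks, all independent. When the clock of rate $p$ rings, the two labels on the bond are put in decreasing order. When the clock of rate $q$ rings, they are put in increasing order.

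With labels $1$ (particle), $2$ (second-class particle) and $3$ (hole), this is the two-type asymmetric simple exclusion process (ASEP). Suppose there are exactly two second-class particles. Their *collision time* $\tau\le\infty$ is the first time one attempts to jump onto the other, that is, the first ring on a bond occupied by both.

**Theorem** (Ferrari–Gonçalves–Martin [5, Theorem 2.3]).

(a) From the configuration $\cdots111\,22\,333\cdots$,
$$P(\tau<\infty)=\frac{1+p}{3p}.$$

(b) From the configuration $\cdots111\,232\,333\cdots$,
$$P(\tau<\infty)=\frac{1+2p^2}{6p^2}.$$

### Previous proofs

In [5], a coupling of four processes identifies $pP(\tau>t)$ with the growth rate of the expected number of particles to the right of a single second-class particle. Two substantial results are then used to evaluate that rate:

- the hydrodynamic limit and local equilibrium in the rarefaction fan [9, 3, 2];
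- the Ferrari–Kipnis theorem [6], extended to ASEP, that the speed of the second-class particle is asymptotically uniform.

Amir, Angel and Valkó [1, Theorem 1.12] prove a statement equivalent to (a). They count swaps in the multi-type process, using their symmetry between labels and positions and, again, the hydrodynamic limit. These are the simplest proofs I know of. Related nearest-neighbour statistics of stationary multi-type systems have been computed with multiline queues [7, 8].

### What is new

The earlier proofs are short only once hydrodynamics is granted. The proof below is short with everything included. It uses no hydrodynamic limit, no limit law for a second-class particle, no classification of stationary measures and no label–position symmetry. Its ingredients are Kolmogorov's equations, the invariance of Bernoulli measures, a variance bound and Jensen's inequality.

It also shows that in case (a), with an absolute constant $C$,
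$$P(T<\tau<\infty)\le C\,T^{-1/6}\qquad(T\ge1).\tag{1}$$
I have not seen such a bound stated before. The exponent is not optimised.

The plan is to run two processes with the same clocks: $Y$ from increasing labels and $U$ from independent uniform labels. The process $Y$ creates inversions at rate $pP(\tau>t)$, and it does so at least as fast as $U$. For either process, the long-run rate is twice the particle current averaged over all densities. For $U$ this is
$$2\int_0^1\gamma\rho(1-\rho)\,d\rho=\frac\gamma3,$$
and by concavity it is no larger for $Y$.

Several ideas are borrowed. Lemma 1 is a form of the identities in [5] and [1], with a direct proof. The deduction of (b) from (a) is that of [5]. Bounding a current by concavity goes back to Rost [9]. The threshold representation (6) is a version of the single-crossing comparison between step and Bernoulli configurations that Ferrari [4] uses for $p=1$.

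## 2. Set-up

We use three standard facts.

**Locality.** Call a bond *silent* if neither of its clocks rings in $[0,t]$. Bonds are silent independently, each with probability $e^{-t}$. The silent bonds cut $\mathbb Z$ into finite intervals, each of which evolves on its own by finitely many updates up to time $t$. This constructs the process.

**Projection.** Sorting commutes with applying a nondecreasing function to the labels. In particular, the sites with label at most $r$ form an ordinary one-type ASEP. We write one-type configurations with $1$ for a particle and $0$ for a hole.

**Bernoulli product measures are invariant for the one-type ASEP.** On a ring, each configuration has equally many bonds $10$ and $01$, so its total incoming and outgoing rates agree. A Bernoulli measure gives equal weight to configurations with the same number of particles, and is therefore invariant. By locality this passes to $\mathbb Z$ as the ring grows.

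Now run two processes $Y$ and $U$ with the same clocks. Let $Y_x(0)=x$, and let the $U_x(0)$ be uniform on $(0,1)$, independent of each other and of the clocks. The letter $Z$ stands for either process. Almost surely its labels are distinct, and the law of their relative order is translation invariant at every time. Define
$$c_Z(t)=p\,P\big(Z_0(t)<Z_1(t)\big)-q\,P\big(Z_0(t)>Z_1(t)\big)=p-P\big(Z_0(t)>Z_1(t)\big).$$

Project $Y$ by sending negative labels to $1$, the labels $0$ and $1$ to $2$, and all others to $3$. This gives the process in (a). Thus $\tau$ is the first ring on a bond occupied by the labels $0$ and $1$ of $Y$.

## 3. Four lemmas

**Lemma 1.** $c_Y(t)=p\,P(\tau>t)$.

*Proof.* Let $\sigma(t)$ be the process on $\{1,\dots,N\}$ started from the identity, using only the clocks inside this segment. Let $\operatorname{inv}(\sigma)$ be the number of pairs $x<y$ with $\sigma_x>\sigma_y$, and let $s_i$ be the transposition of $i$ and $i+1$. The forward and backward equations give two expressions for $\frac{d}{dt}E\operatorname{inv}(\sigma(t))$:
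$$\sum_{i=1}^{N-1}\Big[p-P\big(\sigma_i(t)>\sigma_{i+1}(t)\big)\Big]
=p\sum_{i=1}^{N-1}\Big[E_{s_i}\operatorname{inv}(\sigma(t))-E_{\mathrm{id}}\operatorname{inv}(\sigma(t))\Big].\tag{2}$$
Here the subscript on $E$ is the initial state.

Run the copies started from $\mathrm{id}$ and $s_i$ with the same clocks. Let $\tau_i$ be the first ring on a bond occupied by the labels $i$ and $i+1$. No label lies between these two. So before $\tau_i$, the second copy is the first with these two labels exchanged, and it has exactly one more inversion. From $\tau_i$ on, the copies agree. Hence the $i$th bracket on the right of (2) equals $P(\tau_i>t)$.

If the segment contains a silent bond on each side of $\{i,i+1\}$, then the interval between these bonds evolves as it does on $\mathbb Z$. So as the distance from $i$ to the ends of the segment tends to infinity, the $i$th brackets in (2) tend to $c_Y(t)$ and $P(\tau>t)$ respectively. Divide (2) by $N$ and let $N\to\infty$. ∎

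**Lemma 2.** At all times,
$$x<y\ \text{ and }\ Y_x>Y_y\quad\Longrightarrow\quad U_x>U_y.\tag{3}$$
In particular, $c_U(t)\le c_Y(t)$.

*Proof.* Initially (3) is vacuous. By locality it suffices to check that one update preserves it. After an update at $(x,x+1)$, these two sites are in the same order in $Y$ and $U$. Pairs disjoint from the bond are unaffected.

It remains to compare the bond with a third site $z$. Write $Z^+$ and $Z^-$ for the larger and smaller label on the bond. For $z>x+1$, property (3) before the update gives
$$Y^+>Y_z\ \Rightarrow\ U^+>U_z,\qquad\quad Y^->Y_z\ \Rightarrow\ U^->U_z.$$
Indeed, $Z^+>Z_z$ says that at least one label on the bond exceeds $Z_z$, and $Z^->Z_z$ says that both do. The update puts $Y^+$ and $U^+$ on one site, and $Y^-$ and $U^-$ on the other. So (3) persists for these pairs. For $z<x$, use in the same way that $Y_z>Y^\pm$ implies $U_z>U^\pm$. ∎

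Next we express $c_Z$ through one-type currents in a window $\{1,\dots,n\}$, where $n\ge2$. The total current of $\eta\in\{0,1\}^n$ is
$$J(\eta)=\sum_{x=1}^{n-1}\big[p\,\eta_x(1-\eta_{x+1})-q\,\eta_{x+1}(1-\eta_x)\big].$$
For $1\le k\le n$, let $Z^{(k)}(t)\in\{0,1\}^n$ mark the positions of the $k$ smallest of $Z_1(t),\dots,Z_n(t)$. Write $\langle g\rangle=\frac1T\int_0^Tg(t)\,dt$.

**Lemma 3.** For $Z=Y$ and for $Z=U$,
$$\Big|\langle c_Z\rangle-\binom n2^{-1}\sum_{k=1}^n\big\langle EJ(Z^{(k)})\big\rangle\Big|\le\frac nT.$$

*Proof.* Let
$$j(x,z)=p\,\mathbf 1\{Z_x\le Z_z<Z_{x+1}\}-q\,\mathbf 1\{Z_{x+1}\le Z_z<Z_x\}.$$
This is the current across $(x,x+1)$ in the configuration $\mathbf 1\{Z_\cdot\le Z_z\}$. For $d\ge1$ put
$$\psi_d(t)=E\big[j(0,d)+j(d-1,0)\big].$$
Since $j(0,0)+j(0,1)=p\mathbf 1\{Z_0<Z_1\}-q\mathbf 1\{Z_0>Z_1\}$, we have $\psi_1=c_Z$.

The event $Z_0>Z_d$ says that site $0$ is empty in $\mathbf 1\{Z_\cdot\le Z_d\}$. Equivalently, it says that site $d$ is occupied in $\mathbf 1\{Z_\cdot\le Z_0\}$. Use the first description for the two bonds at $0$, and the second for the two bonds at $d$. The forward equation and translation invariance give
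$$\frac d{dt}P(Z_0>Z_d)=E\big[j(0,d)-j(-1,d)+j(d-1,0)-j(d,0)\big]=\psi_d-\psi_{d+1}.$$
This also holds for $d=1$, where the shared bond $(0,1)$ contributes $j(0,1)+j(0,0)$. Integrating over $[0,T]$ gives $|\langle\psi_d\rangle-\langle\psi_{d+1}\rangle|\le1/T$. Hence
$$|\langle\psi_d\rangle-\langle c_Z\rangle|\le n/T\qquad(1\le d\le n).\tag{4}$$

As $z$ runs through the window, $\mathbf 1\{Z_\cdot\le Z_z\}$ runs through $Z^{(1)},\dots,Z^{(n)}$. Therefore
$$\sum_{k=1}^nEJ(Z^{(k)})=\sum_{z=1}^n\sum_{x=1}^{n-1}Ej(x,z)=\sum_{d=1}^{n-1}(n-d)\,\psi_d.\tag{5}$$
For the last equality, note that $n-d$ pairs $(x,z)$ have $z-x=d$, and $n-d$ pairs have $z-x=1-d$. The weights $n-d$ sum to $\binom n2$, so (4) and (5) prove the lemma. ∎

Let $f(\rho)=\gamma\rho(1-\rho)$, the mean current across a bond under the Bernoulli measure of density $\rho$. It is concave and $1$-Lipschitz on $[0,1]$. All constants implied by $O(\cdot)$ below are absolute.

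**Lemma 4.** Let $n=m^5$, where $m\ge2$ is an integer. At every time, and for $1\le k\le n$,
$$EJ(U^{(k)})=nf(k/n)+O(n/m),\qquad EJ(Y^{(k)})\le nf(k/n)+O(n/m).$$

*Proof.* Fix the time, and let $\eta$ be $U^{(k)}$ or $Y^{(k)}$.

*Step 1: $\eta$ is a monotone threshold of $U$.* There are random $\theta_x$ with
$$\eta_x=\mathbf 1\{U_x\le\theta_x\},\qquad 1\ge\theta_1\ge\dots\ge\theta_n\ge0.\tag{6}$$
For $U^{(k)}$, take $\theta$ constant, equal to the $k$th smallest label. For $Y^{(k)}$, take
$$\theta_x=\max\{U_y:\ x\le y\le n,\ \eta_y=1\},\qquad\max\emptyset=0.$$
If $\eta_x=1$, then clearly $U_x\le\theta_x$. If $\eta_x=0$, then every $y>x$ with $\eta_y=1$ has $Y_y<Y_x$, and hence $U_y<U_x$ by Lemma 2. So $\theta_x<U_x$.

*Step 2: constant thresholds.* For fixed $\rho$, the variables $\xi^\rho_x=\mathbf 1\{U_x\le\rho\}$ are independent Bernoulli$(\rho)$, by projection and invariance. Cut the window into $m$ consecutive blocks of length $L=m^4$. For a block $B$, let $N_B$ count the particles in $B$, and let $J_B$ be the sum of the currents over its $L-1$ bonds. Put
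$$D=\sum_B\ \sum_{\rho\in\{0,\frac1m,\dots,1\}}\Big(\big|N_B(\xi^\rho)-L\rho\big|+\big|J_B(\xi^\rho)-(L-1)f(\rho)\big|\Big).$$
Inside each absolute value is a sum of at most $L$ bounded centred variables, in which non-adjacent terms are independent. Its variance is $O(L)$. Thus $ED=O(m^2\sqrt L)=O(L)$.

*Step 3: concavity.* Let $a_B$ be $\min_B\theta$ rounded down to a multiple of $1/m$, and let $b_B$ be $\max_B\theta$ rounded up to such a multiple. Since $\theta$ is monotone,
$$\sum_B(b_B-a_B)\le1+m\cdot\frac2m=3.$$
On $B$ we have $\xi^{a_B}\le\eta\le\xi^{b_B}$. So the number of sites changed by replacing $\eta$ with $\xi^{a_B}$ on every block is at most
$$\sum_B\big[N_B(\xi^{b_B})-N_B(\xi^{a_B})\big]\le3L+2D.$$
This bound holds pathwise, because $D$ includes every possible value of $a_B$ and $b_B$. Changing one site changes $J$ by at most $2$, and the bonds between blocks contribute at most $m$ in absolute value. Hence
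$$k=L\sum_Ba_B+O(L+D),\qquad J(\eta)=L\sum_Bf(a_B)+O(L+D).$$
By Jensen's inequality and the Lipschitz bound,
$$L\sum_Bf(a_B)\le nf\Big(\frac1m\sum_Ba_B\Big)=nf(k/n)+O(L+D).$$
For $\eta=U^{(k)}$ all the $a_B$ coincide, so the inequality is an equality. Take expectations and use $L=n/m$. ∎

## 4. Proof of the theorem

**Part (a).** Take $n=m^5$, and note that
$$\binom n2^{-1}\sum_{k=1}^nnf(k/n)=\frac\gamma3\cdot\frac{n+1}n.$$
Lemmas 3 and 4 give the two outer inequalities below, and Lemma 2 gives the middle one. With an absolute constant $C$,
$$\frac\gamma3-\frac Cm-\frac{m^5}T\ \le\ \langle c_U\rangle\ \le\ \langle c_Y\rangle\ \le\ \frac\gamma3+\frac Cm+\frac{m^5}T.\tag{7}$$
By Lemma 1, $\langle c_Y\rangle\to pP(\tau=\infty)$ as $T\to\infty$. Letting $T\to\infty$ and then $m\to\infty$ gives $pP(\tau=\infty)=\gamma/3$. Therefore
$$P(\tau<\infty)=1-\frac{2p-1}{3p}=\frac{1+p}{3p}.$$

**The bound (1).** Since $P(\tau>t)$ is nonincreasing, Lemma 1 gives $pP(\tau>T)\le\langle c_Y\rangle$. Subtract $pP(\tau=\infty)=\gamma/3$, and apply (7) with $m=\lfloor T^{1/6}\rfloor+1$.

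**Part (b).** Start from $\cdots11\,22\,33\cdots$, and wait for the first ring that changes the configuration or is a collision. There are three possibilities:

- at rate $p+q=1$, the second-class particles collide;
- at rate $p$, the configuration becomes $\cdots11\,232\,33\cdots$;
- at rate $p$, it becomes $\cdots11\,212\,33\cdots$.

Reflecting space and exchanging the labels $1$ and $3$ preserves the dynamics. Up to translation, it exchanges the last two configurations. They therefore have the same collision probability $\alpha$. By (a) and the strong Markov property,
$$\frac{1+p}{3p}=\frac{1+2p\,\alpha}{1+2p}.$$
Solving gives $\alpha=\dfrac{1+2p^2}{6p^2}$. ∎
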